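# Projections in the group algebras of almost connected unimodular groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all idempotents of $L^1(G)$ and of $C_r^*(G)$ for every almost connected unimodular locally compact group $G$. They are finite sums of matrix coefficients of integrable, respectively square-integrable, irreducible representations. No type I hypothesis and no hypothesis on the dual is needed. For a connected unimodular Lie group, nonzero idempotents exist exactly when some coadjoint stabilizer has a torus as its identity component. We also determine which square-integrable representations are integrable. In the amenable case all of them are.

## 1. Introduction

Let $G$ be a unimodular locally compact group. An irreducible unitary representation $\pi$ belongs to the *discrete series* if it has a nonzero coefficient in $L^2(G)$. It is *integrable* if it has one in $L^1(G)$. For $\pi$ in the discrete series, with formal degree $d_\pi$, put
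$$c^\pi_{\xi,\eta}(x)=d_\pi\langle \xi,\pi(x)\eta\rangle,\qquad H^1_\pi=\{\xi\in H_\pi: c^\pi_{\xi,\xi}\in L^1(G)\}.$$
A unit vector $\xi\in H^1_\pi$ gives a projection (a self-adjoint idempotent) $c^\pi_{\xi,\xi}\in L^1(G)$. The problem is to find all projections.

### Previous results

The answer is classical for compact groups and for abelian groups [Co]. Barnes [Ba] and Valette [Va] showed that the $c^\pi_{\xi,\xi}$ are exactly the projections generating minimal left ideals. Kaniuth and Taylor [KT] found all projections for connected nilpotent groups.

Alaghmandan, Ghandehari, Spronk and Taylor [AGST] proved that every projection is a finite sum of such functions when $G$ is second countable and of type I, and every compact open subset of $\widehat G$ is a finite subset of the reduced dual. The last hypothesis fails for all noncompact Kazhdan groups. They left open whether the support of a projection lies in the reduced dual, even for connected unimodular groups of type I. For linear reductive groups, the projections can be read off from the known structure of $C^*_r(G)$ [CCH].

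For general connected unimodular Lie groups, the known results concern the discrete part of the regular representation:

- Anh [An] described, under some technical restrictions, the groups that have discrete series.
- Green [Gr] showed that discrete series representations are isolated in the reduced dual.
- Rosenberg [Ro] and Chabert, Echterhoff and Nest [CEN] showed that square-integrable factor representations are of type I.

These results do not exclude projections spread over the continuous part of the Plancherel measure. Integrability of discrete series was settled for semisimple groups in [TV, HS]. For nilpotent groups it follows from [MW].

### New results

**Theorem A.** *Let $G$ be almost connected and unimodular. The idempotents of $C_r^*(G)$ are exactly the operators of convolution by the functions*
$$p=\sum_{i=1}^n\sum_{j=1}^{r_i}c^{\pi_i}_{\xi_{ij},\eta_{ij}},\qquad \langle\xi_{ij},\eta_{ik}\rangle=\delta_{jk},\tag{1}$$
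*where $n\ge0$ and $\pi_1,\dots,\pi_n$ are inequivalent discrete series representations. The idempotents of $L^1(G)$ are exactly the functions (1) with all $\xi_{ij},\eta_{ij}\in H^1_{\pi_i}$. In both cases the projections are obtained by taking $\eta_{ij}=\xi_{ij}$.*

Neither hypothesis can be dropped. The unit of $\ell^1(\mathbb Z)$ is not of this form. The nonunimodular dilation group $\mathbb R^2\rtimes\mathbb R$ has nonzero $L^1$-projections [GKT] but no square-integrable irreducible representation.

**Corollary 1.1.** *Let $G$ be almost connected and unimodular.*

1. *If $p\in L^1(G)$ is given by (1), with all $r_i\geq1$, its support $\{\pi\in\widehat G:\pi(p)\ne0\}$ is $\{\pi_1,\dots,\pi_n\}$. In particular it lies in the reduced dual.*
2. *Every subalgebra of $L^1(G)$ or $C_r^*(G)$ that has an identity element is finite-dimensional.*
3. *If $a=a^*\in C^*_r(G)$, then $\operatorname{sp}(a)\cup\{0\}$ consists of one closed interval containing $0$, possibly degenerate, and of isolated points.*

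For a Lie group $G$ and $f\in\mathfrak g^*$, let $\beta_f(X,Y)=f([X,Y])$, and let $\mathfrak g(f)$ be the radical of this form. Call $f$ *toral* if $\mathfrak g(f)$ is the Lie algebra of a compact torus in $G$, possibly the trivial one.

**Theorem B.** *For a connected unimodular Lie group $G$ the following are equivalent.*

1. *$L^1(G)$ contains a nonzero idempotent.*
2. *$G$ has an integrable irreducible representation.*
3. *$G$ has a discrete series representation.*
4. *$C^*_r(G)$ contains a nonzero idempotent.*
5. *$\mathfrak g^*$ contains a toral element.*

*For almost connected unimodular $G$, conditions 1–4 are equivalent. They hold exactly when 5 holds for some Lie quotient of $G$ by a compact normal subgroup.*

It remains to say which representations are integrable. For a connected Lie group $G$ we use the following notation throughout: $R$ is the radical, $N$ the nilradical, $S=G/R$, and $C$ the maximal compact subgroup of $N$. Then $C$ is a central torus of $G$, the group $N/C$ is simply connected, and $G$ centralizes $R/N$.

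For $\chi\in\widehat C$, let $\widehat G_\chi$, $\widehat R_\chi$, $\widehat N_\chi$ be the parts of the duals on which $C$ acts by $\chi$. Call $\chi$ *admissible* if $d\chi=if|_{\mathfrak c}$ for some toral $f\in\mathfrak g^*$.

Identify $\operatorname{Lie}S$ with a Levi subalgebra $\mathfrak s\subset\mathfrak g$. When $S$ has finite centre, take a Cartan decomposition $S=K_S\exp(\mathfrak a)K_S$ and set
$$W(k\exp(H)k')=\exp\Big(\tfrac12\sum_{\mu>0}\mu\Big).$$
Here $\mu$ runs over the positive eigenvalues of $\operatorname{ad}H$ on $\mathfrak r$, with multiplicity.

**Theorem C.** *Let $G$ be a connected unimodular Lie group.*

*(a) Every discrete series representation lies in $\widehat G_\chi$ for an admissible $\chi$. If $\chi$ is admissible, then $S$ has finite centre, and every $\rho\in\widehat R_\chi$ is integrable and extends to a projective representation $\tilde\rho$ of $G$. The elements of $\widehat G_\chi$ are the representations $\tilde\rho\otimes\sigma$, where $\sigma$ is an irreducible projective representation of $S$ with the opposite multiplier.*

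*(b) Such a representation $\tilde\rho\otimes\sigma$ is integrable if and only if, for some $v\neq0$,*
$$\int_S|\langle\sigma(s)v,v\rangle|\,W(s)\,ds<\infty .\tag{2}$$

*Moreover, every discrete series representation of an amenable, almost connected, unimodular group is integrable.*

The equivalence of 3 and 5 in Theorem B, and the tensor product form of the discrete series, are essentially known [An]. The implication 3 ⇒ 4 is Green's. To my knowledge, Theorem A, the remaining equivalences in Theorem B, and the integrability statements in Theorem C are new in this generality.

The proof of Theorem A has three steps. A nonzero projection has positive trace, so the Connes–Kasparov isomorphism and the $L^2$-index theorem produce a toral functional. (This use of K-theory follows an idea of Rosenberg [Ro].) Unimodularity then forces the relevant part of $\widehat R$ to be discrete. This reduces the problem to projective representations of semisimple groups.

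## 2. Preliminaries

### Coefficients

Coefficients of inequivalent discrete series representations are orthogonal and convolve to zero. For a fixed $\pi$, and a finite measure $\mu$, the orthogonality relations [Di, Ch. 14] give
$$\begin{gathered}\langle c_{\xi,\eta},c_{\xi',\eta'}\rangle=d_\pi\langle\xi,\xi'\rangle\overline{\langle\eta,\eta'\rangle},\qquad c_{\xi,\eta}*c_{\xi',\eta'}=\langle\xi',\eta\rangle c_{\xi,\eta'},\\ c_{\xi,\eta}^*=c_{\eta,\xi},\qquad \mu*c_{\xi,\eta}=c_{\pi(\mu)\xi,\eta}.\end{gathered}\tag{3}$$
The atomic part of the group von Neumann algebra $VN(G)$ is $\prod_\pi B(H_\pi)$, taken over the discrete series. In it, convolution by $c_{\xi,\eta}$ is the rank-one operator $\langle\cdot,\eta\rangle\xi$.

For nonzero $\xi,\eta$, we have $c_{\xi,\eta}\in L^1(G)$ if and only if $\xi,\eta\in H_\pi^1$. This follows from irreducibility and the identities
$$c_{\xi,\eta}*c_{\eta,\xi}=\|\eta\|^2c_{\xi,\xi},\qquad c_{\xi,\xi}*\delta_x*c_{\eta,\eta}=\langle\pi(x)\eta,\xi\rangle c_{\xi,\eta}.$$
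So $H^1_\pi$ is a linear subspace stable under $\pi(M(G))$. It is either zero or dense.

### A finiteness property

Say that a C\*-algebra $A$ has property (F) if $pM_n(A)p$ is finite-dimensional for every $n$ and every projection $p\in M_n(A)$. Property (F) passes to C\*-subalgebras and to $c_0$-direct sums. It also passes from $A$ to $\mathcal K\otimes A$, since every projection in $\mathcal K\otimes A$ is equivalent to one in some $M_n(A)$.

### Reduction to connected Lie groups

Let $G$ be almost connected and unimodular. By the Gleason–Yamabe theorem there are compact normal subgroups $K_i$, shrinking to $\{e\}$, such that $G/K_i$ is a Lie group with finitely many components. Let $G_i$ be the identity component of $G/K_i$. It is unimodular, and there are natural inclusions $L^1(G_i)\subset L^1(G/K_i)\subset L^1(G)$, and likewise for $C_r^*$.

**Lemma 2.1.** *(a) Every projection in $M_n(C^*_r(G))$ lies in a direct summand $M_n(C^*_r(G/K_i))$. The algebra $C^*_r(G/K_i)$ embeds in a matrix algebra over $C^*_r(G_i)$.*

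*(b) A discrete series representation $\pi$ of $G$ factors through some $G/K_i$, and $\pi|_{G_i}$ is a finite sum of discrete series representations. There is a projection $p\in C_r^*(G)$ with $\pi(p)\ne0$.*

*Proof.* The normalized Haar measures $e_i$ of the $K_i$ are central projections with $e_ia\to a$ for all $a\in C_r^*(G)$, and $e_iC^*_r(G)=C^*_r(G/K_i)$. For a projection $p$, the projections $p-e_ip$ tend to $0$, so they are eventually $0$. The embedding comes from decomposing $L^2(G/K_i)$ along the cosets of $G_i$. This proves (a).

Similarly $\pi(e_i)=1$ eventually, and the statement on $\pi|_{G_i}$ is Clifford theory. Let $\pi_0$ be a constituent of $\pi|_{G_i}$. Green's theorem [Gr] says that the kernel of a square-integrable irreducible representation of a connected group is an open point of the primitive ideal space of its reduced C\*-algebra. By unimodularity, $\pi_0(C^*_r(G_i))=\mathcal K(H_{\pi_0})$. So the ideal belonging to this open point is isomorphic, via $\pi_0$, to $\mathcal K(H_{\pi_0})$. Take for $p$ any nonzero projection in it. ∎

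For a connected Lie group and $\chi\in\widehat C$, let $e_\chi=\bar\chi\,m_C$, where $m_C$ is normalized Haar measure. This is a central projection in $M(G)$. A subscript $\chi$ on a convolution algebra denotes the summand cut out by $e_\chi$. Thus $C_r^*(G)=\bigoplus_\chi C_r^*(G)_\chi$.

## 3. A projection produces a toral functional

Let $G$ be a connected unimodular Lie group. The Plancherel trace $\tau$ on $C^*_r(G)$ is faithful, lower semicontinuous and densely defined. It is therefore finite on projections, and it induces a map $\tau_*:K_0(C^*_r(G))\to\mathbb R$ with $\tau_*[p]>0$ for $p\neq0$.

Let $K$ be a maximal compact subgroup and $\mathfrak g=\mathfrak k\oplus\mathfrak m$ a $K$-stable decomposition. Suppose $K\to SO(\mathfrak m)$ lifts to $\operatorname{Spin}(\mathfrak m)$. We use two theorems.

**Connes–Kasparov isomorphism** [CEN]. If $\dim\mathfrak m$ is odd, then $K_0(C^*_r(G))=0$. If it is even, then $K_0(C^*_r(G))$ is generated by the indices $\operatorname{Ind}D_V$ of the Dirac operators on $G/K$ twisted by $V\in\widehat K$.

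**$L^2$-index theorem** [CM]; see [Wa] for the formulation in terms of K-theory. Put $\Omega(X,Y)=-[X,Y]_{\mathfrak k}$ for $X,Y\in\mathfrak m$. The map $\nu\mapsto\nu\circ\Omega$ on $\mathfrak k^*$ extends to an algebra homomorphism from formal power series on $\mathfrak k$ to $\bigwedge^{\rm even}\mathfrak m_{\mathbb C}^*$. Let $I(Q)$ be the top-degree coefficient of the image of $Q$. Then $\tau_*(\operatorname{Ind}D_V)$ is a fixed multiple of $I(Q_V)$, where
$$Q_V(X)={\det}_{\mathfrak m}^{1/2}\Big(\frac{\operatorname{ad}X/2}{\sinh(\operatorname{ad}X/2)}\Big)\operatorname{Tr}_V(\exp X).$$

**Proposition 3.1.** *Let $G$ be a connected unimodular Lie group. If $M_n(C_r^*(G)_\chi)$ contains a nonzero projection, then $\chi$ is admissible.*

*Proof.* The argument uses only that $C$ is a central torus. Since $\pi_1(K)=\pi_1(G)$, the spin condition holds on a cover $G'$ of $G$ of degree at most two, and $C^*_r(G)$ is a summand of $C^*_r(G')$. Replacing $C$ by the identity component of its preimage, we may assume that the spin condition holds for $G$.

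The torus $C\subset K$ acts trivially on $\mathfrak m$, hence on the spinors. It acts on $V\in\widehat K$ by a character $\chi_V$. So $\operatorname{Ind}D_V$ lies in the K-theory of the single summand indexed by $\chi_V^{\pm1}$, the sign depending on conventions. Since $\tau_*\neq0$ on $K_0(C^*_r(G)_\chi)$, the dimension of $\mathfrak m$ is even, and $I(Q_V)\ne0$ for some $V$ with $\chi_V=\chi^{\pm1}$.

Choose $\nu_0\in\mathfrak k^*$ with $i\nu_0|_{\mathfrak c}=d\chi_V$. Then $Q_V=e^{i\nu_0}Q'$, where $Q'$ is invariant under translation by $\mathfrak c$. Thus $Q'$ is a power series in linear forms from the annihilator $\mathfrak c^\circ\subset\mathfrak k^*$.

If the polynomial $\nu\mapsto I(e^{i\nu})$ vanished on $\nu_0+\mathfrak c^\circ$, differentiating it along $\mathfrak c^\circ$ would give $I(e^{i\nu_0}Q')=0$. So it is nonzero on a dense open subset of $\nu_0+\mathfrak c^\circ$. As $\mathfrak c$ is central, this subset contains a regular element $\nu$ of $\mathfrak k^*$. Then $\mathfrak k(\nu)$ is the Lie algebra of a maximal torus of $K$.

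Now $I(e^{i\nu})$ is a multiple of the Pfaffian of $\nu\circ\Omega$, so this form is nondegenerate. Extend $\nu$ by zero on $\mathfrak m$ to $f\in\mathfrak g^*$. Then $\beta_f(\mathfrak k,\mathfrak m)=0$ and $\beta_f|_{\mathfrak m}=-\nu\circ\Omega$. Hence $\mathfrak g(f)=\mathfrak k(\nu)$, and one of $\pm f$ shows that $\chi$ is admissible. ∎

## 4. The radical

In this section $G$ is a connected unimodular Lie group. Its closed normal subgroup $R$ is then also unimodular.

**Lemma 4.1.** *Let $f\in\mathfrak g^*$ be toral, with torus $T$. If $f'\in\mathfrak g^*_{\mathbb C}$ is fixed by $T$ and agrees with $f$ on $\mathfrak t$, then $\mathfrak g_{\mathbb C}(f')=\mathfrak t_{\mathbb C}$.*

*Proof.* Let $\dim\mathfrak g/\mathfrak t=2m$; we may assume $m>0$. Work in the Chevalley–Eilenberg complex, where $\beta_f=-df$. Call a form basic if it is $T$-invariant and killed by contraction with $\mathfrak t$. The forms $df$, $df'$ and $f'-f$ are basic. Hence
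$$(df')^m-(df)^m=d\alpha,\qquad \alpha=(f'-f)\wedge\sum_{j=0}^{m-1}(df')^j\wedge(df)^{m-1-j},$$
with $\alpha$ basic of degree $2m-1$.

The closed form $v=(df)^m$ is a volume form on $\mathfrak g/\mathfrak t$. So $\alpha=\iota_Xv$ for some $X\in\mathfrak g_{\mathbb C}$, and averaging makes $X$ fixed by $T$. Since $\operatorname{ad}X$ kills $\mathfrak t$, unimodularity gives
$$d\alpha=L_Xv=-\operatorname{tr}(\operatorname{ad}X)\,v=0.$$
Thus $(df')^m=v\ne0$. ∎

**Lemma 4.2.** *Let $f\in\mathfrak g^*$ be toral. Then there is an element of $\mathfrak r^*$, toral for $R$, that agrees with $f$ on $\mathfrak c$. Moreover $S$ has a compact Cartan subgroup and finite centre.*

*Proof.* Let $T$ be the torus of $f$. Note that $\mathfrak c\subset\mathfrak t$. By [Mo] there is a $T$-stable Levi subalgebra $\mathfrak s$. It is an ideal of $\mathfrak l=\mathfrak s+\mathfrak t$. So $\mathfrak l=\mathfrak s\oplus\mathfrak z$, where $\mathfrak z=\mathfrak l\cap\mathfrak r$ is central in $\mathfrak l$.

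We have $\mathfrak r=[\mathfrak s,\mathfrak r]\oplus\mathfrak r^{\mathfrak s}$. Let $\mathfrak q$ be the sum of $[\mathfrak s,\mathfrak r]$ and a $T$-stable complement of $\mathfrak z$ in $\mathfrak r^{\mathfrak s}$. Then $\mathfrak r=\mathfrak z\oplus\mathfrak q$ and $[\mathfrak l,\mathfrak q]\subset\mathfrak q$.

Let $f'$ equal $f$ on $\mathfrak l$ and $0$ on $\mathfrak q$. By Lemma 4.1, $\mathfrak g(f')=\mathfrak t$. Also $\beta_{f'}(\mathfrak s,\mathfrak r)=0$. Therefore
$$\mathfrak t=\mathfrak s(f'|_{\mathfrak s})\oplus\mathfrak r(f'|_{\mathfrak r}).$$
The second summand is $\mathfrak t\cap\mathfrak r$, so $f'|_{\mathfrak r}$ is toral.

The first summand is the Lie algebra of the image of $T$ in $S$. It is also the centralizer in $\mathfrak s$ of one of its own elements, namely the Killing dual of $f'|_{\mathfrak s}$. So it is a Cartan subalgebra. The image of $T$ is therefore a compact Cartan subgroup of $S$, and it contains the centre. ∎

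**Lemma 4.3.** *Let $f\in\mathfrak r^*$ be toral for $R$. Then $R$ acts transitively on the affine space $\mathcal X=\{\ell\in\mathfrak n^*:\ell|_{\mathfrak c}=f|_{\mathfrak c}\}$.*

*Proof.* Let $T\subset R$ be the torus of $f$. Then $\mathfrak t\cap\mathfrak n=\mathfrak c$, because $C$ is central and contains every compact subgroup of $N$. For $\ell\in\mathcal X_{\mathbb C}$ consider the tangent map of the action,
$$A_\ell:\mathfrak r_{\mathbb C}\to(\mathfrak n/\mathfrak c)^*_{\mathbb C},\qquad Y\mapsto Y\cdot\ell .$$
It suffices to show that $A_\ell$ is always onto. Then all orbits in the connected space $\mathcal X$ are open, so there is only one.

Suppose first that $\ell$ is fixed by $T$. It extends to a $T$-fixed $f'\in\mathfrak r^*_{\mathbb C}$ that agrees with $f$ on $\mathfrak t$. By Lemma 4.1 for $R$, the annihilator of the image of $A_\ell$ is $\mathfrak n_{\mathbb C}\cap\mathfrak r_{\mathbb C}(f')=\mathfrak c_{\mathbb C}$. So $A_\ell$ is onto at every point of the nonempty complex affine space $\mathcal X_{\mathbb C}^T$.

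The maximal minors of $A_\ell$ therefore span a nonzero finite-dimensional space of polynomials on $\mathcal X_{\mathbb C}$, and this space is $R$-stable. By Lie's theorem it contains $Q\ne0$ with $Y\cdot Q=\mu(Y)Q$ for a character $\mu$ of $\mathfrak r_{\mathbb C}$.

Clearly $Q(\ell)=0$ if $A_\ell$ is not onto. Conversely, if $A_\ell$ is onto, the orbit of $\ell$ under the flows of $\mathfrak r_{\mathbb C}$ is open. The zero set of $Q$ is invariant under these flows, so $Q(\ell)\neq0$.

Thus $Q$ has no zero on $\mathcal X^T_{\mathbb C}$, so it is a nonzero constant there. The flows of the centralizer $\mathfrak r^T$ preserve $\mathcal X_{\mathbb C}^T$, so $\mu$ vanishes on $\mathfrak r^T$. As $\mathfrak r=\mathfrak r^T+[\mathfrak t,\mathfrak r]$, we get $\mu=0$. Hence $Q$ is constant on an open orbit, so it is a nonzero constant. Every $A_\ell$ is therefore onto. ∎

**Proposition 4.4.** *Let $\chi$ be admissible. Then $\widehat N_\chi$ is a single $R$-orbit. The unitary characters of $R/N$ act transitively on $\widehat R_\chi$ by multiplication, and*
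$$C^*(R)_\chi\cong\bigoplus_{\rho\in\widehat R_\chi}\mathcal K(H_\rho).$$
*In particular every $\rho\in\widehat R_\chi$ is square-integrable.*

*Proof.* By Lemma 4.2 there is a toral $f\in\mathfrak r^*$ with $d\chi=if|_{\mathfrak c}$. Let $T$ be its torus. Kirillov's correspondence identifies $\widehat N_\chi$ with $\mathcal X/N$, which is one $R$-orbit by Lemma 4.3.

Let $\ell=f|_{\mathfrak n}$, with associated representation $\pi_\ell$. The stabilizer $R_\ell$ is connected, because $R/R_\ell\cong\mathcal X$ is simply connected. The stabilizer of $\pi_\ell$ is the closed subgroup $R_\ell N$. So $E=R_\ell N/N$ is a closed connected subgroup of the abelian group $R/N$.

By Mackey's theorem [Ma], $\widehat R_\chi$ consists of the representations $\operatorname{Ind}_{R_\ell N}^R(\tilde\pi_\ell\otimes\kappa)$. Here $\tilde\pi_\ell$ is a projective extension of $\pi_\ell$, and $\kappa$ runs over the irreducible projective representations of $E$ with the opposite multiplier. This multiplier is computed in [AK, Du]. Its commutator bicharacter is
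$$(\exp Y,\exp Y')\mapsto e^{i\ell([Y,Y'])},\qquad Y,Y'\in\operatorname{Lie}R_\ell .$$

With orthogonals taken for $\beta_f$, we have $\operatorname{Lie}R_\ell=\mathfrak n^\perp$ and $(\mathfrak n^\perp)^\perp=\mathfrak n+\mathfrak t$. So the radical of the bicharacter is the image $\Sigma$ of $T$ in $E$. Write $E=\Sigma\times V$. The bicharacter is nondegenerate on the connected group $V$, so $V$ is a symplectic vector group.

By the Stone–von Neumann theorem, the representations $\kappa$ are the products of one fixed representation with the characters of $\Sigma$. There are countably many such characters, and they all extend to $R/N$. So $\widehat R_\chi$ is countable and is one orbit under the characters of $R/N$.

A separable C\*-algebra with countable spectrum is of type I. Its spectrum then has a dense open locally compact Hausdorff subset [Di, Chs. 4 and 9], which has an isolated point by Baire's theorem. By homogeneity $\widehat R_\chi$ is discrete, and the direct sum decomposition follows. Since $R$ is amenable, its regular representation is faithful on this direct sum and so contains every $\rho$. ∎

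The connected group $G$ fixes each point $\rho$ of the discrete space $\widehat R_\chi$. Mackey's theory [Ma] now gives the following facts.

- The representation $\rho$ extends to a projective representation $\tilde\rho$ of $G$, whose multiplier is inflated from a multiplier $\omega_\rho$ of $S$.
- The set $\widehat G_\chi$ consists of the $\tilde\rho\otimes\sigma$, with $\sigma$ an irreducible $\bar\omega_\rho$-representation of $S$.
- We have $\operatorname{Ind}_R^G\rho\cong\tilde\rho\otimes\lambda_{\bar\omega_\rho}$, where $\lambda_{\bar\omega_\rho}$ is the twisted regular representation of $S$.

## 5. Proof of Theorem A

**Lemma 5.1.** *Let $S$ be a connected semisimple Lie group with a compact Cartan subgroup, and let $\omega$ be a multiplier on $S$. Then $C_r^*(S,\omega)$ has property (F).*

*Proof.* Let $L$ be the central extension of $S$ by $\mathbb T$ defined by $\omega$. It is connected and reductive, with compact centre. The algebra $A=C_r^*(S,\omega)$ is the summand of $C_r^*(L)$ on which $\mathbb T$ acts by its standard character.

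We use the Plancherel theorem for $L$ ([HC]; see [Wo, HW] when the derived group has infinite centre). The Plancherel measure is carried by the discrete series and by the constituents of the tempered representations
$$\pi_{\delta,\nu}=\operatorname{Ind}_{M_PA_PN_P}^L(\delta\otimes e^{i\nu}\otimes1),\qquad\nu\in\mathfrak a_P^*,\quad\mathfrak a_P\ne0,$$
where $P$ is a cuspidal parabolic subgroup and $\delta$ is in the discrete series of $M_P$. The discrete series representation with (regular) Harish-Chandra parameter $\Lambda$ has formal degree a fixed multiple of $\prod_{\alpha>0}|\langle\Lambda,\alpha^\vee\rangle|$.

Two parameters occurring in $A$ differ by a character of the compact Cartan subgroup of $S$. So each nonzero number $\langle\Lambda,\alpha^\vee\rangle$ lies in a fixed coset of $|Z(S)|^{-1}\mathbb Z$. Hence the formal degrees occurring in $A$ are bounded below.

For $\phi\in C_c^\infty(L)$, the map $\nu\mapsto\pi_{\delta,\nu}(\phi)$ is norm continuous in the compact picture. It tends to $0$ at infinity, because the Casimir element acts by a constant minus $|\nu|^2$. By density, both statements hold for every element of $M_n(A)$.

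For a projection $p\in M_n(A)$, the norm of $\pi_{\delta,\nu}(p)$ is $0$ or $1$. It is therefore always $0$, and
$$\sum_{\sigma\text{ discrete series}}d_\sigma\operatorname{rank}\sigma(p)=\tau(p)<\infty .$$
So $\bigoplus_\sigma\sigma(p)$ has finite rank. Finally, $\bigoplus_\sigma\sigma$ is injective on $pM_n(A)p$, by the Plancherel formula and the faithfulness of $\tau$. ∎

**Theorem 5.2.** *If $G$ is almost connected and unimodular, then $C^*_r(G)$ has property (F).*

*Proof.* By Lemma 2.1(a) we may assume that $G$ is a connected Lie group. By Proposition 3.1 it suffices to treat $C_r^*(G)_\chi$ for admissible $\chi$.

Let $z_\rho$ be the central multiplier of $C^*(R)$ that cuts out the summand $\mathcal K(H_\rho)$ in Proposition 4.4. It is $G$-invariant, so it defines a central multiplier of $C_r^*(G)$, and
$$C^*_r(G)_\chi=\bigoplus_\rho z_\rho C_r^*(G).$$
Since $\lambda_G=\operatorname{Ind}_R^G\lambda_R$, the representation $z_\rho\lambda_G$ is a multiple of $\tilde\rho\otimes\lambda_{\bar\omega_\rho}$. For $\phi\in C_c(G)$ and a Borel section $s\mapsto\dot s$ of $G\to S$,
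$$(\tilde\rho\otimes\lambda_{\bar\omega_\rho})(\phi)=\int_S\Big(\int_R\phi(r\dot s)\rho(r)\,dr\Big)\tilde\rho(\dot s)\otimes\lambda_{\bar\omega_\rho}(s)\,ds .$$
The first tensor factor is an integrable function of $s$ with values in $\mathcal K(H_\rho)$. Hence $z_\rho C_r^*(G)$ embeds in $\mathcal K(H_\rho)\otimes C_r^*(S,\bar\omega_\rho)$. This algebra has (F) by Lemmas 4.2 and 5.1. ∎

*Proof of Theorem A.* Write $A=C_r^*(G)$ and $M=VN(G)$. An idempotent $p\in A$ is similar, in the unitization, to a projection $q\in A$. By Theorem 5.2, $qAq$ is finite-dimensional, so it equals its weak closure $qMq$. Thus $q$ is a finite sum of minimal projections of $M$.

It follows that $q$, and hence $p$, is a finite-rank element of the atomic part $\prod_\pi B(H_\pi)$. Choosing biorthogonal bases gives (1). If $p=p^*$, the bases can be chosen equal and orthonormal. Also $pAp=pMp$.

If $p\in L^1(G)$, then $p*L^1(G)*p$ is dense in the finite-dimensional space $pMp$, so it equals $pMp$. It therefore contains every summand of (1). Hence all the vectors lie in the spaces $H^1_{\pi_i}$.

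Conversely, (1) is idempotent by (3), and it is integrable if the vectors lie in the $H^1_{\pi_i}$. It remains to show that every $c^\pi_{\xi,\eta}$ lies in $A$. By Lemma 2.1(b) there is a projection $p\in A$ with $\pi(p)\ne0$. Then $pAp=pMp$ contains a rank-one operator on $H_\pi$. The closed span of its two-sided translates is $\mathcal K(H_\pi)$. ∎

*Proof of Corollary 1.1.* Let $c=c^\pi_{\xi,\xi}$ for a unit vector $\xi\in H^1_\pi$. Suppose $\pi'\in\widehat G$ and $\pi'(c)\neq0$, and let $v$ be a unit vector in the range of $\pi'(c)$. Since $c*\delta_x*c=\langle\pi(x)\xi,\xi\rangle c$, we have $\langle\pi'(x)v,v\rangle=\langle\pi(x)\xi,\xi\rangle$. So $\pi'\cong\pi$. Together with (3) this proves 1.

A subalgebra with identity $p$ lies in $pAp$, which proves 2.

For 3, suppose $t>0$ is not in $\operatorname{sp}(a)$. The spectral projection $p$ of $(t,\infty)$ lies in $A$, and $pAp$ is finite-dimensional. So $\operatorname{sp}(a)\cap(t,\infty)$ is finite. The same holds on the negative side. ∎

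## 6. Construction of projections and proof of Theorem B

The next result does not need unimodularity. The idea comes from semiclassical analysis, where the Gaussian projection of the Heisenberg group is the local model of the Bergman kernel (compare [MM]).

**Proposition 6.1.** *If $G$ is a Lie group and $\mathfrak g^*$ contains a toral element, then $L^1(G)$ contains a nonzero projection.*

*Proof.* Let $f$ be toral, with torus $T$. Nondegeneracy of $\beta_f$ on $\mathfrak g/\mathfrak t$ is an open condition on $(\mathfrak g^*)^T$, and this space maps onto $\mathfrak t^*$. After perturbing and rescaling $f$, we may assume that $if|_{\mathfrak t}=d\psi$ for a character $\psi$ of $T$.

Let $\mathfrak m$ be a $T$-stable complement of $\mathfrak t$, of dimension $2m$. Give it a $T$-invariant Euclidean norm for which $\beta_f$ has an orthonormal symplectic basis. On $L^1(\mathfrak m)$ define
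$$(u\natural u')(Z)=\int u(X)u'(Z-X)e^{\frac i2\beta_f(X,Z)}\,dX .$$
Completing the square shows that $\gamma(X)=(2\pi)^{-m}e^{-|X|^2/4}$ satisfies $\gamma\natural\gamma=\gamma$. Also $\|\gamma\|_1=2^m$. Given $\delta>0$, truncate $\gamma$ to a real radial function $u\in C_c(\mathfrak m)$ with
$$\tfrac12\le\|u\|_1\le2^m,\qquad\|u\natural u-u\|_1<\delta .$$

For $k\in\mathbb N$ put $\varepsilon=k^{-1/2}$ and $e_k=\bar\psi^k m_T$. Define a contraction $\Phi_k:L^1(\mathfrak m)\to M(G)$ by
$$\Phi_k(v)=\int_{\mathfrak m}v(X)e^{-if(X)/\varepsilon}\,\delta_{\exp\varepsilon X}*e_k\,dX,$$
and let $a=\Phi_k(u)$. The map $(X,t)\mapsto\exp(X)t$ is an open embedding for $X$ near $0$. So, for large $k$, we have $a\in L^1(G)$ and $\|a\|_1=\|u\|_1$.

The measure $\int u(X)e^{-if(X)/\varepsilon}\delta_{\exp\varepsilon X}\,dX$ is self-adjoint, and it commutes with $e_k$ by $T$-invariance. Hence $a=a^*$ and
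$$a*a=\iint u(X)u(Y)e^{-if(X+Y)/\varepsilon}\,\delta_{\exp\varepsilon X\exp\varepsilon Y}*e_k\,dX\,dY .$$

Write $\exp\varepsilon X\exp\varepsilon Y=\exp(\varepsilon Z)\exp(\varepsilon^2H)$ with $Z\in\mathfrak m$ and $H\in\mathfrak t$. By the Campbell–Hausdorff formula, uniformly on compact sets, $H$ is bounded, $Z\to X+Y$ in $C^1$, and
$$Z+\varepsilon H=X+Y+\tfrac\varepsilon2[X,Y]+O(\varepsilon^2).$$
Since $\delta_{\exp\varepsilon^2H}*e_k=e^{if(H)}e_k$, the total phase is
$$-f(X+Y)/\varepsilon+f(H)=-f(Z)/\varepsilon+\tfrac12\beta_f(X,Y)+O(\varepsilon).$$
Changing variables from $Y$ to $Z$ gives $a*a=\Phi_k(u_k)$, where $u_k\to u\natural u$ in $L^1(\mathfrak m)$. So $\|a*a-a\|_1<\delta$ for large $k$.

For $\delta<1/4$, define by the binomial series in the unitization
$$p=\tfrac12+(a-\tfrac12)\big(1-4(a-a^2)\big)^{-1/2}.$$
Then $p\in L^1(G)$, $p=p^*$ and $(p-\frac12)^2=\frac14$. So $p$ is a projection. Moreover
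$$\|p-a\|_1\le(2^m+\tfrac12)\big((1-4\delta)^{-1/2}-1\big).$$
For small $\delta$ this is less than $\frac12$, so $p\ne0$. ∎

*Proof of Theorem B.* Theorem A gives 1 ⇒ 2, and 2 ⇒ 3 is clear. Lemma 2.1(b) gives 3 ⇒ 4. Lemma 2.1(a) and Proposition 3.1 show that 4 implies 5 for some $G_i$; for a connected Lie group take $G_i=G$. Proposition 6.1 gives 5 ⇒ 1, since the group algebra of a quotient by a compact normal subgroup embeds in $L^1(G)$. ∎

## 7. Integrability

In this section $G$ is a connected unimodular Lie group and $\chi$ is admissible.

### Representations of the radical

**Lemma 7.1.** *There is a finite-dimensional representation $F$ of $R$, trivial on $C$, with $\int_R\|F(x)\|^{-2}dx<\infty$.*

*Proof.* The commutator subgroup $R'$ of $R/C$ is an analytic subgroup of the simply connected nilpotent group $N/C$. So it is closed and simply connected. By Malcev's theorem [Ho, Ch. XVIII], a connected solvable Lie group with this property has a faithful finite-dimensional representation $F_1$.

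By Lie's theorem $F_1(R')$ is unipotent, hence closed, so $F_1|_{R'}$ is proper. The abelian group $(R/C)/R'$ has a proper finite-dimensional representation $F_2$. Then $F_0=F_1\oplus F_2$ embeds $R/C$ as a closed subgroup $H$ of some $\Gamma=GL_n(\mathbb R)$.

Let $E_t=\{h\in H:\|h\|,\|h^{-1}\|\le t\}$, and let $U$ be a compact neighbourhood of $1$ in $\Gamma$. Fubini's theorem gives
$$m_H(E_t)\,m_\Gamma(U)\le m_H(H\cap UU^{-1})\,m_\Gamma(E_tU).$$
The right side grows at most polynomially in $t$. So a high tensor power of $F_0\oplus F_0^*$ has the required property. ∎

**Proposition 7.2.** *Every $\rho\in\widehat R_\chi$ is integrable.*

*Proof.* Take $F$ from Lemma 7.1, of dimension $n$. For $b\in C_c(R)_\chi$ put
$$\Lambda(b)=\int_R b(x)\,\lambda(x)\otimes F(x)\,dx .$$
This is an algebra homomorphism into $M_n(C^*(R)_\chi)$. By Proposition 4.4, the target is isomorphic to an algebra of compact operators.

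Fix $0\ne a=a^*\in C_c(R)_\chi$. Let $t\neq0$ be an eigenvalue of $\lambda(a)$, with spectral projection $p$. By Proposition 4.4, $p$ is convolution by a finite sum of coefficients of elements of $\widehat R_\chi$. We also write $p$ for this $L^2$-function.

The spectra of $\lambda(a)$ and $\Lambda(a)$ can accumulate only at $0$. By Runge's theorem there are polynomials $q_j$ with $q_j(0)=0$ that converge uniformly to $1$ near $t$, and to $0$ near the rest of both spectra. Put $b_j=q_j(a)\in C_c(R)_\chi$. Then $\lambda(b_j)\to p$ and $\sup_j\|\Lambda(b_j)\|<\infty$.

The matrix-valued functions
$$(b_j*a)F=(b_jF)*(aF)=\Lambda(b_j)(aF)$$
are therefore bounded in $L^2$. Also $b_j*a\to tp$ in $L^2(R)$. Fatou's lemma gives $p\,\|F\|\in L^2(R)$, and then Cauchy–Schwarz gives $p\in L^1(R)$.

By Theorem A, some element of $\widehat R_\chi$ is integrable. The others differ from it by unitary characters. ∎

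Fix $\rho\in\widehat R_\chi$, and normalize the Haar measure $m$ of $R$ so that $d_\rho=1$. From now on $c_{\eta,\zeta}$ denotes a coefficient of $\rho$. Let $\mathcal E$ be the span of the functions $\mu\,c_{\eta,\zeta}$, where $\eta,\zeta\in H_\rho^1$ and $\mu$ is a unitary character of $R/N$. It is a nonzero ideal of $L^1(R)$, contained in $L^1(R)_\chi$. It is stable under left and right translations and under multiplication by these characters.

**Lemma 7.3.** *$\mathcal E$ is dense in $L^1(R)_\chi$.*

*Proof.* The span $\mathcal E'$ of $\mathcal E*C_c(R)$ is nonzero, consists of continuous functions, and has the same invariance properties. For $\phi=h*b$,
$$\int_N|\phi(xn)|\,dn\le\|h\|_1\sup_y\int_N|b(yn)|\,dn .$$
Hence $x\mapsto\phi(x\,\cdot)$ is a continuous map $R\to L^1(N)$.

The closure $J$ of $\mathcal E'|_N$ is a nonzero closed ideal of $L^1(N)_\chi$, stable under conjugation by $R$. As $\widehat N_\chi$ is one $R$-orbit, no element of $\widehat N_\chi$ annihilates $J$. Connected nilpotent Lie groups have the Wiener property: every proper closed two-sided ideal of $L^1(N)$ is annihilated by an irreducible unitary representation [Le, Lu]. Applying this to $J\oplus(1-e_\chi)L^1(N)$ gives $J=L^1(N)_\chi$.

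Let $u$ be a bounded continuous function with $\int_Ru\phi=0$ for all $\phi\in\mathcal E$. For $\phi\in\mathcal E'$, the function $xN\mapsto\int_N(u\phi)(xn)\,dn$ is continuous and integrable on the abelian group $R/N$. Its Fourier transform vanishes, so $\int_Nu\phi=0$.

Thus $u|_N$ annihilates $L^1(N)_\chi$. By continuity, $u$ annihilates the measure $e_\chi$. The same applies to all translates of $u$, so $u$ annihilates $L^1(R)_\chi$. By convolution with an approximate identity, continuous functions are weak\*-dense in the annihilator of $\mathcal E$. The Hahn–Banach theorem finishes the proof. ∎

### The weight

For $g\in G$ and a function $\phi$ on $R$, put $\phi^g(x)=\phi(g^{-1}xg)$. Conjugation preserves $m$, since $G$ and $S$ are unimodular. Below, $a=\exp H\in G$ with $H\in\mathfrak a$, and all implied constants are independent of $a$.

**Lemma 7.4.** *Let $Q\subset R$ be compact and $b\in C_c(R)$. Uniformly in $g\in QNa$ and $h,h'\in L^1(R)$,*
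$$|\langle(h*b)^g,\,h'*b\rangle|\lesssim\|h\|_1\|h'\|_1\,W(a)^{-2}.$$

*Proof.* Let $B=(\operatorname{supp}b)^{-1}\operatorname{supp}b$. For all $x,y\in R$,
$$|\langle\delta_x*b^g,\delta_y*b\rangle|\le\|b\|_\infty^2\,m(B\cap gBg^{-1}).$$
So it suffices to show that $m(B\cap gBg^{-1})\lesssim W(a)^{-2}$ for every compact $B$. After enlarging $B$ we may assume $g=na$ with $n\in N$. Let $\alpha$ be conjugation by $g$.

If $M$ is a closed normal $\alpha$-stable subgroup of $R$, Weil's formula gives
$$m(B\cap\alpha B)\le m_{R/M}(\bar B\cap\alpha\bar B)\;m_M(B'\cap\alpha B'),$$
where $\bar B$ is the image of $B$ and $B'=B^{-1}B\cap M$. Apply this repeatedly along $R\supset N=N_1\supset N_2\supset\dots\supset C$, where the $N_j/C$ form the lower central series of $N/C$.

The factors coming from $R/N$ and $C$ are bounded. On the vector group $N_j/N_{j+1}$, the element $n$ acts trivially and $a$ acts diagonally in a fixed basis. The corresponding factor is therefore $\lesssim\prod_\mu\min(1,e^{\mu})$, taken over the eigenvalues $\mu$ of $\operatorname{ad}H$ on that quotient.

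Finally, $\operatorname{ad}H$ has trace zero on $\mathfrak r$ and vanishes on $\mathfrak r/\mathfrak n$ and on $\mathfrak c$. So the product of these expressions over all $j$ is $W(a)^{-2}$. ∎

Write $U=\tilde\rho$. Then $c_{\eta,\zeta}^g=c_{U(g)\eta,U(g)\zeta}$. Hence $U(g)$ preserves $H^1_\rho$, and
$$\langle c^g_{\eta,\zeta},c_{\eta',\zeta'}\rangle=\langle U(g)\eta,\eta'\rangle\overline{\langle U(g)\zeta,\zeta'\rangle}.\tag{4}$$
Fix a unit vector $\xi\in\rho(C_c(R))H_\rho^1$, so that $c_{\xi,\xi}\in L^1(R)*C_c(R)$. Define
$$w(g)=\|c_{U(g)\xi,\xi}\|_1=\int_R|\langle U(xg)\xi,\xi\rangle|\,dx .$$
This is finite and depends only on $gR$.

**Proposition 7.5.** *The ratio $w/W$ is bounded above and below on $S$ by positive constants.*

*Proof.* **Reduction to $\exp\mathfrak a$.** By (3), for $\eta,\zeta\in H^1_\rho$,
$$c_{U(g)U(h)\xi,\xi}=c^g_{U(h)\xi,\xi}*c_{U(g)\xi,\xi},\qquad c^g_{\xi,\eta}*c_{\zeta,\xi}=\langle\zeta,U(g)\eta\rangle\,c_{U(g)\xi,\xi}.$$
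The first identity shows that $w$ is submultiplicative. The second gives
$$w(g)\,|\langle U(g)\eta,\zeta\rangle|\le\|c_{\xi,\eta}\|_1\|c_{\zeta,\xi}\|_1 .\tag{5}$$
By (4), the function $|\langle U(g)\xi,\xi\rangle|$ is continuous. So (5) with $\eta=\zeta=\xi$ shows that $w$ is bounded near the identity, and hence on compact sets. As $K_S$ is compact, it suffices to compare $w(a)$ with $W(a)$.

**Lower bound.** Let $s$ lie in the analytic subgroup of $G$ with Lie algebra $\mathfrak s$. Let $\nu_s$ be the image on $R/N$ of the probability measure $|c_{U(s)\xi,\xi}|^2\,dm$. We claim that $\nu_s$ does not depend on $s$.

For a character $\mu$ of $R/N$,
$$\int\mu\,d\nu_s=\langle\mu\,c_{U(s)\xi,\xi},\,c_{U(s)\xi,\xi}\rangle .$$
This is zero unless $\bar\mu\rho\cong\rho$. In that case write $\bar\mu\rho=J^{-1}\rho J$ with $J$ unitary. Then $\mu\,c_{\eta,\zeta}=c_{J\eta,J\zeta}$, and the integral equals
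$$\langle JU(s)\xi,U(s)\xi\rangle\,\overline{\langle J\xi,\xi\rangle}.$$
Since $G$ fixes $\mu$, Schur's lemma gives $U(s)^{-1}JU(s)=\theta(s)J$ for a character $\theta$. A connected semisimple group is perfect, so $\theta=1$. This proves the claim.

Consequently there is a compact $Q\subset R$ such that $(QN)^{-1}$ carries at least half the mass of $|c_{U(a)\xi,\xi}|^2$, for every $a$. For $x\in(QN)^{-1}$, equation (4) and Lemma 7.4 give
$$|c_{U(a)\xi,\xi}(x)|^2=\langle c_{\xi,\xi}^{\,x^{-1}a},c_{\xi,\xi}\rangle\lesssim W(a)^{-2}.$$
Therefore
$$\tfrac12\le\int_{(QN)^{-1}}|c_{U(a)\xi,\xi}|^2\,dm\lesssim W(a)^{-1}w(a).$$

**Upper bound.** Let $\phi\in\mathcal E$. Write $\phi=\sum\mu_i\phi_i$, where the $\bar\mu_i\rho$ are inequivalent and each $\phi_i$ is a finite sum of integrable coefficients of $\rho$. Then $\langle\phi^a,\phi\rangle=\sum_i\langle\phi_i^a,\phi_i\rangle$. By (4) and (5),
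$$|\langle\phi^a,\phi\rangle|\lesssim w(a)^{-2}.$$
So it suffices to find one $\phi\in\mathcal E$ with $|\langle\phi^a,\phi\rangle|\gtrsim W(a)^{-2}$.

Choose $\mathfrak s$-stable decompositions $\mathfrak r=\mathfrak e\oplus\mathfrak n$ and $\mathfrak n=\mathfrak n'\oplus\mathfrak c$. Then $[\mathfrak s,\mathfrak e]=0$. For a small ball $\mathfrak e_0\subset\mathfrak e$, the map $(X,Y,z)\mapsto\exp X\exp Y\,z$ identifies $\mathfrak e_0\times\mathfrak n'\times C$ with an open subset of $R$. In these coordinates, conjugation by $a$ is $(X,Y,z)\mapsto(X,\operatorname{Ad}(a)Y,z)$.

Take $b\in C_c(R)$ with $b\ge0$ and $b(e)>0$, such that $u=b*b$ is supported in the part of this open set where $|\arg\chi(z)|<\pi/6$. Put $h_0=e_\chi*b$ and $\phi_0=h_0*b=e_\chi*u$. Then
$$\langle\phi_0^a,\phi_0\rangle=\int_C\overline{\chi(z)}\,\langle\delta_z*u^a,u\rangle\,dz .$$
The inner product under the integral is nonnegative. It vanishes unless $|\arg\chi(z)|<\pi/3$, because conjugation by $a$ preserves the last coordinate. With $u_C=m_C*u$, we obtain
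$$\operatorname{Re}\langle\phi_0^a,\phi_0\rangle\ge\tfrac12\langle u_C^a,u_C\rangle\gtrsim W(a)^{-2}.$$
For the last inequality, note that $u_C$ is bounded below near $e$. Also, a small box in $\mathfrak n'$, centred at $0$ and with sides along eigenvectors of $\mathfrak a$, meets its image under $\operatorname{Ad}(a)$ in the fraction $W(a)^{-2}$ of its volume.

By Lemma 7.3, choose $h\in\mathcal E$ close to $h_0$ in $L^1$, and let $\phi=h*b\in\mathcal E$. Lemma 7.4 gives
$$|\langle\phi^a,\phi\rangle-\langle\phi_0^a,\phi_0\rangle|\lesssim\|h-h_0\|_1\big(\|h\|_1+\|h_0\|_1\big)W(a)^{-2},$$
with a constant independent of $h$. For $h$ close enough to $h_0$, the function $\phi$ has the required property. ∎

*Proof of Theorem C.* By Lemma 2.1(b) and Proposition 3.1, every discrete series representation lies over an admissible character. The rest of (a) follows from Section 4 and Proposition 7.2.

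For (b), let $\pi=\tilde\rho\otimes\sigma$. Weil's formula gives
$$\int_G|\langle\pi(g)(\xi\otimes v),\xi\otimes v\rangle|\,dg=\int_Sw(s)\,|\langle\sigma(s)v,v\rangle|\,ds .$$
By Proposition 7.5, this is finite exactly when $v$ satisfies (2). So (2) implies that $\pi$ is integrable.

Conversely, let $\pi$ be integrable. The dense subspace $H^1_\pi$ is stable under the measure $c_{\xi,\xi}\,m\in M(G)$, which acts as the orthogonal projection onto $\xi\otimes H_\sigma$. Hence $H^1_\pi$ contains some $\xi\otimes v\ne0$, and this $v$ satisfies (2).

If $G$ is a connected amenable Lie group, then $S$ is compact and (2) always holds. Now let $G$ be any amenable, almost connected, unimodular group, and let $\pi$ be in its discrete series. By Lemma 2.1(b) and the connected case, $\pi|_{G_i}$ contains an integrable representation. This gives a projection $p\in L^1(G_i)\subset L^1(G)$ with $\pi(p)\ne0$. By Corollary 1.1, $\pi$ is integrable. ∎

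**Example.** Let $G$ be the Jacobi group, the semidirect product of the three-dimensional Heisenberg group with centre $\mathbb T$ by $SL_2(\mathbb R)$. Every $\chi\ne1$ is admissible. The square-integrable $\sigma$ are the discrete series representations of the metaplectic group with extreme weight $\pm k$, for $k=\frac32,\frac52,\dots$.

The vectors satisfying (2) form a subspace that is zero or dense, and it is stable under the projections onto weight spaces. So we may test (2) on the extreme weight vector. At $\operatorname{diag}(e^t,e^{-t})$, with $t>0$, its coefficient has modulus $(\cosh t)^{-k}$. There $W=e^{t/2}$, and the Haar density is $\sinh2t$.

Thus $\tilde\rho\otimes\sigma$ supports a projection in $L^1(G)$ exactly when $k>\frac52$. For $k=\frac52$, both $\rho$ and $\sigma$ are integrable but $\tilde\rho\otimes\sigma$ is not.
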